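\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\begin{document}
\title[Finite type invariants of torus bundles]{The congruence property of finite type invariants and the classification of torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

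\begin{abstract}
Matveev's theorem tells which closed oriented $3$-manifolds are separated by the Goussarov--Habiro invariants of degree $0$. We solve the same problem in all degrees at once, and with arbitrary coefficients, for torus bundles with hyperbolic monodromy. Two such bundles have the same finite type invariants if and only if their monodromies are conjugate modulo every integer and have the same Rademacher invariant.\\
The main step is valid for every closed $3$-manifold. It is the analogue, for finite type invariants, of the congruence subgroup theorem for modular categories.
\end{abstract}
\maketitle

\section*{Introduction}

Matveev's Borromean surgery, or $Y$-surgery, is the move on which Goussarov and Habiro built their theory of finite type invariants of $3$-manifolds (\cite{Gou}, \cite{Hab}, \cite{GGP}). In degree $0$ the power of this theory is known exactly. It sees the first Betti number and the linking form \cite{Mat}, and for spin manifolds also the Rochlin invariant modulo $8$ \cite{MaI}. The next surgery equivalence relation was classified in \cite{MaII}.

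Much less is known when the degree is unbounded. Bar-Natan and Lawrence showed that the LMO invariant separates Seifert fibered homology spheres, but not the lens spaces $L(25,4)$ and $L(25,9)$ \cite{BL}. This concerns rational invariants, and it ignores those with values in torsion groups. We ask: \emph{what remains of a $3$-manifold when all degrees and all coefficient groups are allowed?}

We give the complete answer for the torus bundles $M_A$ whose monodromy $A\in\SL_2(\Z)$ is hyperbolic, that is $|\tr A|>2$. Such a matrix is conjugate to
\[
\pm X^{a_1}Y^{b_1}\cdots X^{a_k}Y^{b_k},\qquad X=\mat1101,\quad Y=\mat1011,\quad a_i,b_i\geq1,
\]
and this word is unique up to cyclic permutation. The \emph{Rademacher invariant} of $A$ is $\Psi(A)=\sum_i(a_i-b_i)$. We also attach to $A$ the binary quadratic form $f_A(x)=\det(x,Ax)$.

\begin{theorem}\label{th:main}
For hyperbolic matrices $A,B\in\SL_2(\Z)$, the three assertions below are equivalent:
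\begin{enumerate}
\item $v(M_A)=v(M_B)$ for every finite type invariant $v$, with values in any Abelian group,
\item $\Psi(A)=\Psi(B)$, and $A$ and $B$ are conjugate in $\SL_2(\Z/N)$ for every $N\geq 1$,
\item $\Psi(A)=\Psi(B)$, $\tr A=\tr B$, and the forms $f_A$ and $f_B$ lie in the same genus.
\end{enumerate}
\end{theorem}

Here, two forms lie in the same genus if they are equivalent over the $p$-adic integers $\Z_p$ for every prime $p$. A consequence is that almost every bundle of large trace $n$ shares all its finite type invariants with $n^{1-o(1)}$ other bundles (Corollary \ref{cor:count}).

The implication $2\Rightarrow1$ comes from a property of arbitrary $3$-manifolds. A matrix congruent to the identity modulo $12$ is a product of as many positive as negative Dehn twists. Attaching one $2$-handle for each twist realizes the regluing along a torus by a $4$-dimensional cobordism (see \S\ref{subsec:reglue}).

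\begin{theorem}[Congruence property]\label{th:cong}
Let $M$ be a closed oriented $3$-manifold and let $v$ be a finite type invariant with values in a finite Abelian group. There is a multiple $N$ of $12$ with the following property. Let $T_1,\dots,T_k\subset M$ be disjoint tori such that the maps $H_1(T_i;\Q)\to H_1(M;\Q)$ vanish. Let $M'$ be obtained by regluing $M$ along these tori by matrices congruent to the identity modulo $N$. If $M'$ is $Y$-equivalent to $M$, and if the associated cobordism has signature $0$, then $v(M')=v(M)$.
\end{theorem}

The model for this statement is the theorem of Ng and Schauenburg \cite{NS}, by which the projective representation of $\SL_2(\Z)$ attached to a modular category has a congruence kernel. Funar deduced from it that bundles satisfying assertion 2 have the same quantum invariants \cite{Fun}, and it is his work which suggested that assertion. His argument takes the trace of a representation. A finite type invariant provides no such representation: it can be chosen independently on each $Y$-equivalence class, whereas a chain of congruences between two gluing matrices passes through manifolds with unrelated homology groups. We overcome this by means of strong approximation for orthogonal groups.

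The moves used on the way combine Stanford's insertions of pure braids \cite{Sta} with the congruences of Lackenby and Gilmer (\cite{Lac}, \cite{Gil}). Their effect is controlled through Massuyeau's work on the dimension subgroup problem \cite{MaIII}. For the implication $1\Rightarrow3$ we extract finite type invariants from quantum invariants, as Cochran and Melvin did at prime levels in their own theory \cite{CM}.

Our results concern invariants. We do not prove that bundles satisfying assertion 2 are $Y_k$-equivalent for all $k$, and we do not settle the Goussarov--Habiro conjecture for homology cylinders (see \cite{MaIV}).\\

\S\ref{sec:moves} reviews finite type invariants and introduces the $q$-moves on links. In \S\ref{sec:surgery} we show that these moves can be mixed with Kirby moves without changing a given invariant. \S\ref{sec:torus} contains the proof of Theorem \ref{th:cong}. \S\ref{sec:algebra} is algebraic: it gives two ways of recognizing the genus of $f_A$. Their topological counterparts are the subject of \S\ref{sec:invariants}. Theorem \ref{th:main} is proved in \S\ref{sec:proof}, and \S\ref{sec:appl} gives applications.

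\section{Finite type invariants and braid moves}\label{sec:moves}

Closed $3$-manifolds are connected and oriented, and links are framed, oriented and ordered. A link $L\subset S^3$ has a linking matrix $Q_L$ and presents a manifold $M_L$. We use the same notation for the closure of a string link. The letter $p$ denotes a prime and $q$ denotes a power of $p$.

\subsection{Review of finite type invariants}

An invariant $v$ with values in an Abelian group has \emph{degree at most $d$} if
\[
\sum_{S'\subset S}(-1)^{|S'|}\,v(M_{S'})=0
\]
for every family $S$ of $d+1$ disjoint $Y$-graphs in every $M$. Such an invariant can be defined on one $Y$-equivalence class and extended by zero. We shall use the following known facts.

\begin{enumerate}
\item[(a)] Two manifolds are $Y$-equivalent if and only if they have the same first Betti number and isomorphic linking forms \cite{Mat}.
\item[(b)] If $v$ has degree at most $d$, the alternating sum also vanishes for $d+1$ disjoint families of $Y$-graphs, and $v$ is constant on $Y_{d+1}$-equivalence classes. Links which are $C_{d+2}$-equivalent and have the same framings present $Y_{d+1}$-equivalent manifolds (\cite{Hab}, \cite{GGP}).
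\item[(c)] Homology cylinders over a compact surface modulo $Y_k$, and unframed $n$-string links modulo $C_k$, form finitely generated nilpotent groups of class less than $k$ (\cite{Gou}, \cite{Hab}). In particular, homology spheres have inverses modulo $Y_k$.
\item[(d)] If two homology cylinders, or two unframed string links, have the same $\F_p$-valued invariants of degree less than $kp^j$, then their quotient in the group of (c) is a product of $p^j$-th powers. This is \cite[Theorem 1.2]{MaIII} for cylinders. As noted there, it holds for string links by the same proof, starting from \cite[Proposition 6.10]{Hab}.
\end{enumerate}

Let $\Sigma$ be a Heegaard surface of $M$ with an open disc removed. For a homology cylinder $C$ over $\Sigma$, let $M[C]$ be the result of replacing $\Sigma\times[0,1]$ by $C$.

\begin{lemma}\label{lem:cyl}
A function $v$ on the $Y$-equivalence class of $M$ has degree at most $d$ if and only if $C\mapsto v(M[C])$ has degree at most $d$. In this case, the values of $v$ on this class generate a finitely generated group.
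\end{lemma}

\begin{proof}
The complement of $C$ in $M[C]$ is a regular neighbourhood of a graph, so any family of $Y$-graphs can be isotoped into $C$. Hence every manifold of the class is some $M[C]$, and the first claim follows. Let $G$ be the group of cylinders modulo $Y_{d+1}$ and let $I\subset\Z[G]$ be its augmentation ideal. By (b), $v$ factors through $\Z[G]/I^{d+1}$, which is finitely generated by (c).
\end{proof}

\subsection{String links modulo $p$}

Let $\mathcal S_n$ be the monoid of framed $n$-string links. Let $F_m\subset\F_p[\mathcal S_n]$ be spanned by the alternating sums over $m$ disjoint local changes, each of which is a crossing change or a change of framing by $1$. It is essential that the bounds in the next two lemmas do not depend on $n$.

\begin{lemma}\label{lem:close}
Given $d$ and $p^a$, there is an integer $m$ with the following property. If $T,T'\in\mathcal S_n$ satisfy $Q_T=Q_{T'}$ and $T-T'\in F_m$, then $v(M_T)=v(M_{T'})$ for every $\Z/p^a$-valued invariant $v$ of degree at most $d$.
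\end{lemma}

\begin{proof}
Choose $b$ such that $p^a$ divides $\binom{p^b}{i}$ for $1\leq i\leq d$. By a lemma of Blackburn \cite{Bla}, there is a $j$, depending only on $p,b,d$, such that any product of $p^j$-th powers in a nilpotent group of class at most $d+1$ is a $p^b$-th power. Put $m=(d+2)p^j$.

By (d), $T'$ is $C_{d+2}$-equivalent to $S^{p^b}T$ for some string link $S$, to which we give zero framings. Since $Q_T=Q_{T'}$, the linking numbers of $S$ vanish. So $S$ is obtained from the trivial string link by $\Delta$-moves \cite{MN}, that is, by surgery along a family of $Y$-graphs. By (b), the $(d+1)$-st difference of the sequence $r\mapsto v(M_{S^rT})$ vanishes. This sequence is therefore of the form $\sum_{i\leq d}c_i\binom ri$, and it takes the same value at $r=0$ and at $r=p^b$.
\end{proof}

By a \emph{slide} we mean a handle slide, a reversal of a component or a reordering of the components. A sequence of slides changes the basis of $\Z^n$ by a matrix $P\in\GL_n(\Z)$, and replaces $Q$ by ${}^tPQP$.

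\begin{lemma}\label{lem:slide}
Let $n\geq3$, let $q_1\geq m^2$ be a power of $p$, and let $P\in\SL_n(\Z)$ be congruent to $1$ modulo $q_1$. For every $T\in\mathcal S_n$ there is a $T'\in\mathcal S_n$ such that $T'-T\in F_m$ and the closure of $T'$ is obtained from that of $T$ by slides with matrix $P$.
\end{lemma}

\begin{proof}
For $i\neq j$ and a sign, fix a band between the $i$-th and the $j$-th closing arcs. Sliding the $i$-th component over the $j$-th along this band defines a map $s:\mathcal S_n\to\mathcal S_n$. This map doubles the $j$-th strand and attaches the new copy to the $i$-th strand by a fixed tangle. It preserves each $F_l$.

The space $F_l/F_{l+1}$ is spanned by chord diagrams with marks, a mark recording a change of framing. Count a mark as two chord ends. Then $s$ sends a diagram to itself plus diagrams having fewer ends on the $j$-th strand. There are at most $2l$ such ends, so $(s-1)^{2l+1}F_l\subset F_{l+1}$. Thus $(s-1)^{m^2}=0$, and $s^{q_1}=1$, on the finite space $V=\F_p[\mathcal S_n]/F_m$.

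Consider the pairs formed by the matrix of a composite of such maps and by its action on $V$. They form a monoid which surjects onto $\SL_n(\Z)$. Since $\GL(V)$ is finite, this monoid is a group. The matrices which are paired with the identity of $V$ therefore form a normal subgroup of $\SL_n(\Z)$, and this subgroup contains the $q_1$-th powers of the elementary matrices. By Mennicke's theorem \cite{Men}, it contains the whole congruence subgroup of level $q_1$.
\end{proof}

\subsection{Definition of $q$-moves}

For a group $G$, put $D_q(G)=G\cap(1+I^q)$, where $I$ is the augmentation ideal of $\F_p[G]$. This normal subgroup is functorial in $G$. If $G$ is finitely generated, $G/D_q(G)$ is a finite $p$-group of exponent dividing $q$. Note that $D_q(\Z)=q\Z$.

\begin{definition}
A \emph{$q$-move} cuts a link along a transverse disc, which meets it in $r$ points say, and inserts a braid belonging to $D_q$ of the framed pure braid group on $r$ strands. We write $L\equiv_qL'$ if $L$ and $L'$ are related by $q$-moves and isotopies.
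\end{definition}

If $L\equiv_qL'$ then $Q_L\equiv Q_{L'}$ modulo $q$. Conversely, any change of $Q_L$ by a symmetric multiple of $q$ can be realized by $q$-moves.

\begin{lemma}\label{lem:commute}
Suppose that $L\equiv_qL'$.
\begin{enumerate}
\item For any sequence of slides on $L'$, there is a sequence of slides on $L$ with the same matrix such that the resulting links are again related by $\equiv_q$.
\item $L$ and $L'$ are the closures of string links $T$ and $T'$ such that $T-T'\in F_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat one $q$-move at a time. The band of a handle slide can be pushed off the disc of the move, across its boundary. The same band then serves for both links. The results differ by a cable of the inserted braid, and this cable lies in $D_q$ because cabling is a homomorphism of framed pure braid groups. This proves 1.

A presentation of a link as the closure of a string link is specified by a thin neighbourhood of a tree joining the components. Any such tree can be pushed off the disc as well, so the move takes place inside the string link. Finally, $I^q$ is spanned by alternating sums over $q$ crossing changes or framing changes. This proves 2.
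\end{proof}

\section{Congruence of surgery presentations}\label{sec:surgery}

\subsection{Marked links}

A \emph{marked link} is a link $L$ with a subgroup $\Xi$ of $\ker Q_L=H^1(M_L;\Z)$. A \emph{stabilization} adds a split pair of unknots with framings $+1$ and $-1$. Slides and stabilizations carry $\Xi$ along.

Every orientation-preserving diffeomorphism between surgered manifolds is induced by Kirby moves \cite[\S5.3]{GS}. When the two linking matrices have the same signature, the blow-ups can be grouped into stabilizations. Hence marked links up to slides and stabilizations are the same as \emph{triples}
\[
(M,\Xi,w),\qquad \Xi\subset H^1(M;\Z),\quad w\in\Z,
\]
up to diffeomorphism, where $w=\sgn Q_L$.

\begin{definition}
We denote by $\approx_q$ the equivalence relation on triples generated by the $q$-moves between marked links having the same subgroup $\Xi\subset\Z^n$.
\end{definition}

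This relation preserves neither the homology of $M$ nor the integer $w$. The next theorem says that this does no harm, provided that both are restored at the end.

\begin{theorem}\label{th:surgery}
Given $d$, $p^a$ and $h\geq1$, there is a power $q$ of $p$ with the following property. Let $M$ and $M'$ be $Y$-equivalent, with $|TH_1(M;\Z)|=h$. If
\[
\big(M,H^1(M;\Z),w\big)\approx_q\big(M',H^1(M';\Z),w\big)
\]
for some $w$, then $v(M)=v(M')$ for every $\Z/p^a$-valued invariant $v$ of degree at most $d$.
\end{theorem}

\subsection{Realizing a $p$-adic reflection}

The proof will meet an obstruction given by the spinor norm. The following link removes it.

\begin{lemma}\label{lem:reflection}
Let $u$ be an integer prime to $p$. There are a link $U$ with unimodular linking matrix $J$, and a link $U'$ obtained from $U$ by slides with matrix $r$, such that:
\begin{enumerate}
\item $U'\equiv_qU$, and $M_U$ is $Y_{d+1}$-equivalent to $S^3$,
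\item $r$ is congruent modulo $q$ to the reflection $\rho\in O(J;\Z_p)$ in a vector $x$ such that $J(x,x)=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u'$ with $uu'\equiv1$ modulo $q$. Let $V_0$ be the two-component unlink with framings $u$ and $-u'$. Slide the second component $u'$ times over the first, and call the result $V$. Its linking matrix is congruent to $\mat u110$ modulo $q$. So there is a link $U_0\equiv_qV$ having exactly this matrix.

Now undo the slides, reverse the first component of $V_0$, and perform the slides again. The reversed unlink is isotopic to $V_0$, so we come back to $V$. The basis has been changed by $e_1\mapsto-e_1$ and $e_2\mapsto e_2-2u'e_1$. Modulo $q$, this is the reflection of $\mat u110$ in $e_1$. By Lemma \ref{lem:commute}, corresponding slides turn $U_0$ into a link $U_0'\equiv_qV\equiv_qU_0$.

Finally, add to $U_0$ and to $U_0'$ a split link presenting an inverse of the homology sphere $M_{U_0}$ modulo $Y_{d+1}$.
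\end{proof}

\subsection{Proof of Theorem \ref{th:surgery}}

Let $m$ be given by Lemma \ref{lem:close}, and let $q_1\geq\max(m^2,3)$ be a power of $p$. Put $q=p^2q_1h_p$, where $h_p$ is the $p$-part of $h$.

\subsubsection*{Step 1: removing the Kirby moves.}
In the given sequence of moves, perform all the stabilizations at the beginning and omit the destabilizations. By Lemma \ref{lem:commute}, all the slides can then be performed before the $q$-moves. We obtain presentations $L\equiv_qL'$ of $M$ and $M'$ whose linking matrices have the same signature and the same kernel. After further slides on both sides,
\[
Q_L=0\oplus R,\qquad Q_{L'}=0\oplus R',\qquad R\equiv R' \pmod q,
\]
where $R$ and $R'$ are nondegenerate and $|\det R|=h$.

The matrices $R$ and $R'$ present isomorphic linking forms. They therefore become isomorphic after adding diagonal entries $\pm1$ (\cite{Dur}, \cite{Wal}). As they have the same size and signature, the same entries are added on both sides. Stabilizing $L$ and $L'$, we can thus assume that ${}^tPR'P=R$ for some $P\in\GL(\Z)$, and that $\diag(1,1,-1,-1)$ is an orthogonal summand of $R$. In particular, $R$ splits off a hyperbolic plane.

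\subsubsection*{Step 2: making $P$ congruent to the identity.}
The matrix $R^{-1}R'$ is self-adjoint for $R$, and it is congruent to $1$ modulo $p^2q_1$ over $\Z_p$. So the binomial series $H=(R^{-1}R')^{-1/2}$ converges, and
\[
H\equiv1\pmod{q_1},\qquad {}^tHR'H=R.
\]
Then $g=P^{-1}H$ belongs to $O(R;\Z_p)$. Composing $P$ with the reflection in a vector of square $1$ if necessary, we assume that $\det g=-1$. Write the spinor norm of $g$ as $p^\epsilon u$ modulo squares, with $\epsilon\in\{0,1\}$ and $u\in\Z$ prime to $p$. Apply Lemma \ref{lem:reflection} to this $u$. The isometry $g\oplus\rho$ of $R\oplus J$ has determinant $1$ and spinor norm $p^\epsilon$.

Let $\gamma$ be the rational isometry acting by $\diag(p^\epsilon,p^{-\epsilon})$ on the hyperbolic plane and trivially on its orthogonal complement. It has spinor norm $p^\epsilon$ and it is integral away from $p$. The form $R\oplus J$ is indefinite, of rank at least $3$. By strong approximation \cite[104:4]{OM}, $\gamma^{-1}(g\oplus\rho)$ is a $p$-adic limit of rational isometries which are integral away from $p$. Hence there is a $P_0\in O(R\oplus J;\Z)$ congruent to $g\oplus\rho$ modulo $q_1$. The integral matrix $P_1=(P\oplus r^{-1})P_0$ satisfies
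\[
P_1\equiv H\oplus r^{-1}\rho\equiv1\pmod{q_1},\qquad
{}^tP_1\,(R'\oplus{}^trJr)\,P_1=R\oplus J .
\]
Since $q_1\geq3$, its determinant is $1$.

\subsubsection*{Step 3: conclusion.}
The split unions $L\sqcup U$ and $L'\sqcup U'$ are related by $\equiv_q$. By Lemma \ref{lem:commute}, they are the closures of string links $T$ and $T'$ with $T-T'\in F_q\subset F_m$. Apply Lemma \ref{lem:slide} to $T'$ and to the matrix $1\oplus P_1$. We get a string link $T''$ with
\[
M_{T''}=M_{T'},\qquad Q_{T''}=Q_T,\qquad T''-T\in F_m.
\]
Lemma \ref{lem:close} now gives $v(M\sharp M_U)=v(M'\sharp M_U)$. As $M_U$ is $Y_{d+1}$-equivalent to $S^3$, the theorem follows. \qed

\section{Regluing along a torus}\label{sec:torus}

\subsection{The action of the braid group}\label{subsec:reglue}

Let $\beta\mapsto\bar\beta$ be the homomorphism $B_3\to\SL_2(\Z)$ given by $\bar\sigma_1=X$ and $\bar\sigma_2=Y^{-1}$, and let $e:B_3\to\Z$ be the exponent sum. A braid $\beta$ is determined by $\bar\beta$ and $e(\beta)$. A matrix congruent to $1$ modulo $12$ has a lift with $e=0$. For a primitive vector $c\in\Z^2$, let $\sigma_c$ be the conjugate of $\sigma_1$ which lifts the Dehn twist along $c$. Then
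\begin{equation}\label{eq:conj}
\beta\sigma_c\beta^{-1}=\sigma_{\bar\beta c}.
\end{equation}
The group $B_3$ is generated by the $\sigma_c$, and the relations (\ref{eq:conj}) with $\beta=\sigma_{c'}$ are defining relations.

Let $(M,\Xi,w)$ be a triple and let $T\times[0,1]\subset M$ be a thickened torus on which the classes of $\Xi$ vanish. We identify $T$ with $\R^2/\Z^2$. Given a word $\beta=\sigma_{c_1}^{\epsilon_1}\cdots\sigma_{c_l}^{\epsilon_l}$, put the curves $c_i$ on successive levels, and attach $2$-handles along them with framings $-\epsilon_i$ relative to $T$. We obtain a cobordism $W(\beta)$ from $M$ to the manifold $M(\beta)$ reglued by $\bar\beta$. The classes of $\Xi$ extend by zero over the reglued region. Put
\[
[\beta]=\big(M(\beta),\,\Xi,\,w+\sgn W(\beta)\big).
\]
The defining relations are realized by handle slides in $T\times[0,1]$. Inserting a pair of inverse letters takes the connected sum of $W(\beta)$ with an $S^2$-bundle over $S^2$, whose signature is $0$. So $[\beta]$ depends only on $\beta\in B_3$.

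\subsection{Congruent curves}

\begin{lemma}\label{lem:curves}
If $c$ and $c'$ are primitive vectors which are congruent modulo $q$, then $[\sigma_c]\approx_q[\sigma_{c'}]$.
\end{lemma}

\begin{proof}
In a suitable basis $c=(1,1)$. Writing $c'=(a',b')$, we can go from $c$ to $(a',1)$ and then to $c'$. Each step fixes one coordinate, which is prime to $p$. So we may assume that $c=(a,b)$ and $c'=(a',b)$, where $b>0$ is prime to $p$ and $a\equiv a'$ modulo $q$.

Write $T\times[\frac12,1]=\mathcal A\times S^1$, where $\mathcal A$ is an annulus and $S^1$ is the second coordinate of $T$. Let $B_b(\mathcal A)$ be the braid group of $\mathcal A$ on $b$ strands, and let $P_b(\mathcal A)$ be its pure subgroup. Braids are framed by the direction normal to $T$. The curves $c$ and $c'$ are the closures of $\delta^a$ and $\delta^{a'}$, where $\delta$ is the rotation of $b$ equally spaced points by $1/b$ of a turn. The element $\delta^b$ is central.

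The finite group $G=B_b(\mathcal A)/D_q(P_b(\mathcal A))$ is an extension of the symmetric group by a $p$-group of exponent dividing $q$. In $G$, write $\delta=xy$, where $x$ and $y$ are powers of $\delta$, the order of $x$ is prime to $p$ and the order of $y$ is a power of $p$. Since $\delta^b$ lies in the $p$-group, $x^b=1$. Hence $y$ is a power of $y^b=\delta^b$. So $y$ is central and $y^q=1$, whence
\[
\delta^a=x^ay^a,\qquad\delta^{a'}=x^{a'}y^a .
\]
The elements $x^a$ and $x^{a'}$ have order $b$, and both map to $b$-cycles in the symmetric group. After a conjugation they have the same image. They are then conjugate by the Schur--Zassenhaus theorem. Therefore $\delta^{a'}$ is conjugate in $B_b(\mathcal A)$ to $\delta^a\nu$, for some $\nu\in D_q(P_b(\mathcal A))$.

It remains to see that the insertion of $\nu$ is a $q$-move. Let $K$ be the curve $(1,0)$ on the level $\frac14$, framed by $T$, and let $\mu$ be a $0$-framed meridian of $K$. Attaching handles along $K\cup\mu$ does not change the triple. In the manifold $M_K$ obtained by surgery on $K$ alone, $\mu$ is isotopic to the core of the new solid torus. A meridian disc of this solid torus extends, along a vertical annulus, to a disc $D$ containing $\mathcal A\times\{*\}$. This disc meets $\mu$ once and it meets $c$ in $b$ points. Adding the straight strand $\mu$ defines a homomorphism from $P_b(\mathcal A)$ to the framed pure braid group on $b+1$ strands. So the insertion of $\nu$ is a $q$-move along $D$ on the link $c\cup\mu\subset M_K$.

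Now choose a surgery presentation of $M_K$ with the required signature, and isotope $c\cup\mu\cup D$ off the surgery solid tori. We get a $q$-move between presentations of $[\sigma_c]$ and $[\sigma_{c'}]$. The classes of $\Xi$ come from $M_K$ and vanish on the meridians of $c$ and $\mu$, so they have the same coordinates in both presentations.
\end{proof}

\subsection{Proof of the congruence property}

\begin{proposition}\label{prop:cong}
If $e(\beta)=0$ and $\bar\beta\equiv1$ modulo $2q$, then $[\beta]\approx_q[1]$.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the set of all $\nu\in B_3$ such that $[\alpha\nu\alpha']\approx_q[\alpha\alpha']$ for all $\alpha,\alpha'\in B_3$. It is a normal subgroup. Apply Lemma \ref{lem:curves} to the triple $[\alpha\alpha']$ and to a level torus lying between the two words. Since signatures add, $\mathcal N$ contains $\sigma_{c'}\sigma_c^{-1}$ whenever $c\equiv c'$ modulo $q$. Let $K_n$ be the kernel of $B_3\to\SL_2(\Z/n)$. By (\ref{eq:conj}), $\mathcal N$ contains $[B_3,K_q]$.

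There are natural exact sequences
\[
H_2(\SL_2(\Z/n);\Z)\longrightarrow K_n/[B_3,K_n]\stackrel{e}{\longrightarrow}\Z .
\]
So the class of $\beta$ for $n=2q$ comes from $H_2(\SL_2(\Z/2q);\Z)$. By a theorem of Beyl (\cite{Bey}, see \cite[Theorem 2.1]{DLN}), this group maps trivially to $H_2(\SL_2(\Z/q);\Z)$. Hence $\beta\in[B_3,K_q]\subset\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cong}]
We can treat separately the cyclic summands of prime power order of the target of $v$. For such a summand, take $q$ as in Theorem \ref{th:surgery} and $N=12q$. All the classes of $\Xi=H^1(M;\Z)$ vanish on the tori. Applying Proposition \ref{prop:cong} to one torus after another, we get
\[
(M,\Xi,0)\approx_q(M',\Xi,\sgn W)=(M',\Xi,0).
\]
In a surgery presentation of $M'$ obtained by adding components to one of $M$, the subgroup $\Xi$ is primitive. Its rank is $b_1(M)=b_1(M')$, so it is the whole of $H^1(M';\Z)$. Theorem \ref{th:surgery} applies.
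\end{proof}

\section{Binary quadratic forms}\label{sec:algebra}

\subsection{Local conjugacy}

The form $f_A$ has discriminant $(\tr A)^2-4$. A form over $\Z_p$ with nonzero discriminant can be written $p^sf$ with $f$ primitive, of discriminant $\Delta$ say. Since $f$ represents a unit $\alpha$, we have
\begin{equation}\label{eq:normal}
p^sf\simeq p^s\alpha\, n_\Delta,
\end{equation}
where $n_\Delta=x^2+\beta xy+\gamma y^2$ is the principal form of discriminant $\Delta$. Multiplying $\alpha$ by the square of a unit does not change the class. If $\Delta$ is a unit, then $f$ represents $1$ and we can take $\alpha=1$.

\begin{lemma}\label{lem:genus}
Two hyperbolic matrices $A$ and $B$ of the same trace are conjugate in $\SL_2(\Z_p)$ if and only if $f_A$ and $f_B$ are equivalent over $\Z_p$.
\end{lemma}

\begin{proof}
A matrix is determined by its trace and its form, and $f_{gAg^{-1}}\circ g=(\det g)f_A$ for $g\in\GL_2(\Z_p)$. So conjugacy amounts to equivalence by a matrix of determinant $1$. Any equivalence has determinant $\pm1$ because the discriminants agree. Finally, $n_\Delta$ has the automorphism $(x,y)\mapsto(x+\beta y,-y)$, of determinant $-1$.
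\end{proof}

\subsection{Odd primes and the Weil representation}\label{subsec:weil}

Let $r$ be a power of an odd prime $p$ and let $\xi$ be a primitive $r$-th root of unity. Fractional exponents of $\xi$ are read in $\Z/r$. Let $\omega$ be the Weil representation of $\SL_2(\Z/r)$ on the functions of $n\in\Z/r$, in which $X$ acts by multiplication by $\xi^{n^2/4}$. Its character $\chi_r$ has the following standard properties (see \cite{Pra}, \cite{Lad}).

\begin{enumerate}
\item[(W1)] $|\chi_r(A)|^2$ is the order of the kernel of $A-1$ on $(\Z/r)^2$.
\item[(W2)] If $\tr A-2$ is prime to $p$, then $\chi_r(A)$ is the Jacobi symbol $\left(\frac{\tr A-2}{r}\right)$.
\item[(W3)] The automorphism $\xi\mapsto\xi^u$ sends $\chi_r(A)$ to $\chi_r(d_uAd_u^{-1})$, where $d_u=\diag(u,1)$. In particular it fixes $\chi_r(A)$ if $u$ is a square.
\item[(W4)] The odd functions form a subrepresentation, whose character is
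\[
\chi_r^-(A)=\tfrac12\left(\chi_r(A)-\left(\tfrac{-1}{r}\right)\chi_r(-A)\right).
\]
\end{enumerate}

\begin{lemma}\label{lem:odd}
Let $A$ and $B$ be hyperbolic, of the same trace. If $\chi_r^-(A)=\chi_r^-(B)$ for all powers $r$ of the odd prime $p$, then $f_A\simeq f_B$ over $\Z_p$.
\end{lemma}

\begin{proof}
By (\ref{eq:normal}), there is nothing to prove unless $\tr A\equiv\pm2$ modulo $p$. Changing the signs of both matrices, we assume that $\tr A\equiv2$. By (W2) and (W4), $\chi_r(A)=\chi_r(B)$ for all $r$. Write $f_A\simeq p^s\alpha\,n_\Delta$ and $f_B\simeq p^{s'}\alpha'n_{\Delta'}$, with $s\leq s'$ say. If $\Delta$ is a unit, then $s=s'$ and we are done.

Suppose that $p$ divides $\Delta$, and take $r=p^{s+1}$. We have $A=\frac12\tr A+p^sA_0$, where $A_0$ has rank one modulo $p$. Moreover $\frac12\tr A\equiv1$ modulo $p^{2s+1}$. By (W1), $|\chi_r(A)|^2=p^{2s+1}$, so $\chi_r(A)$ is irrational.

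If $s'>s$, then $B\equiv1$ modulo $r$ and $\chi_r(B)=r$, a contradiction. So $s'=s$. By Lemma \ref{lem:genus}, $B$ is conjugate to $d_uAd_u^{-1}$ with $u=\alpha'/\alpha$. By (W3), $\chi_r(A)$ is fixed by $\xi\mapsto\xi^u$, and also by all the squares. Since it is irrational, $u$ is a square.
\end{proof}

\subsection{The prime $2$}

For a hyperbolic matrix $C$, we denote by $\lambda_C$ the pairing
\[
\lambda_C(x,y)=\det\big((C-1)^{-1}x,y\big)\in\Q/\Z
\]
on $\operatorname{coker}(C-1)$. Up to a universal sign, it is the linking form of $M_C$.

\begin{lemma}\label{lem:two}
Let $A$ and $B$ be hyperbolic, of the same even trace. If the $2$-primary parts of $\lambda_{A^{32}}$ and $\lambda_{B^{32}}$ are isomorphic, then $f_A\simeq f_B$ over $\Z_2$.
\end{lemma}

\begin{proof}
Let $G_A$ be the Gram matrix of the symmetric form $\det(x,(A-A^{-1})y)$, whose restriction to the diagonal is $2f_A$. Put $D=A^{16}$ and $E=D-D^{-1}$. Then
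\[
D^2-1=DE,\qquad (D^2-1)^{-1}=\tfrac12(\tr D)E^{-1}-\tfrac12,\qquad E=u\,(A-A^{-1}),
\]
where $u=\prod_{l=0}^3\tr A^{2^l}$ is divisible by $16$, and $\tr D\equiv2$ modulo $4$. Thus $2\lambda_{A^{32}}(x,y)=(\tr D)\det(E^{-1}x,y)$. The $2$-primary part of this pairing, divided by its radical, is the discriminant form of the $\Z_2$-lattice $G=(u/\tr D)\,G_A$. The scalar $u/\tr D$ is divisible by $8$ and depends only on $\tr A$.

It is now enough to show that two lattices $G,G'\equiv0$ modulo $8$ with isomorphic discriminant forms are isometric. An isomorphism lifts to some $g\in\GL_2(\Z_2)$ with ${}^tg\,G'^{-1}g=G^{-1}(1+GS)$, where $S$ is symmetric and integral. The series $k=(1+GS)^{1/2}$ converges in $\GL_2(\Z_2)$, and ${}^tk\,G^{-1}k=G^{-1}(1+GS)$. So $G^{-1}\simeq G'^{-1}$, whence $G\simeq G'$.
\end{proof}

\section{What finite type invariants determine}\label{sec:invariants}

\subsection{Linking forms of cyclic covers}

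\begin{proposition}\label{prop:covers}
Let $M$ and $M'$ have first Betti number $1$ and the same finite type invariants. Let $\tilde M$ and $\tilde M'$ be their cyclic covers of degree $p^j$ defined by generators of $H^1(-;\Z)$. Then the $p$-primary linking forms of $\tilde M$ and $\tilde M'$ are isomorphic, by an isomorphism which takes the deck transformation $t$ to $t^{\pm1}$.
\end{proposition}

\begin{proof}
Fix $s\geq1$. Let $\Theta(M)$ be the isomorphism class of $H_2(\tilde M;\Z/p^s)$, equipped with the pair $\{t,t^{-1}\}$ and with the pull-back of the linking form by the Bockstein map. For $s$ large, its quotient by the radical is the $p$-primary linking form. So it suffices to show that every $\F_p$-valued function of $\Theta$ is of finite type on the $Y$-equivalence class of $M$. By Lemma \ref{lem:cyl}, we can work with the manifolds $M[C]$.

Let $\tilde\Sigma$ be the preimage of the closed Heegaard surface. The cover of $C$ is a $\Z_p$-homology cobordism. So $\tilde\Sigma$ splits the cover of $M[C]$ into two $\Z_p$-homology handlebodies, with Lagrangians $\Lambda_1,\Lambda_2\subset H_1(\tilde\Sigma;\Z_p)$. The group $H_2(-;\Z/p^s)$ is the intersection of their reductions modulo $p^s$. The pairing of $\alpha$ with $\alpha'$ is $\pm p^{-2s}\alpha_1\cdot\alpha_2'$, for any lifts $\alpha_1\in\Lambda_1$ and $\alpha_2'\in\Lambda_2$. Hence $\Theta(M[C])$ is determined by the action of $C$ on $H_1(\tilde\Sigma;\Z/p^{2s})$.

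This action is determined in turn by the action of $C$ on $\pi/D_q(\pi)$, where $\pi=\pi_1(\Sigma)$ and $q$ is large. The latter is a homomorphism from homology cylinders to a finite $p$-group, and it factors through $Y_k$-equivalence for large $k$. By (d), it is determined by the $\F_p$-valued invariants of some bounded degree, which form a finite-dimensional space. Any function of finitely many elements of $\F_p$ is a polynomial, and products of finite type invariants are of finite type.
\end{proof}

\subsection{Quantum invariants at prime power levels}

For a root of unity $\xi$ of odd order, let $\tau_\xi$ be the $SO(3)$ quantum invariant, normalized as in \cite{BBL}.

\begin{proposition}\label{prop:quantum}
If the order of $\xi$ is a power of an odd prime, then two manifolds with the same finite type invariants have the same invariant $\tau_\xi$.
\end{proposition}

\begin{proof}
Fix a $Y$-equivalence class, and the linking matrix $Q_0$ of a presentation of one of its members. We shall find a constant $c\neq0$ such that, on this class, $c\,\tau_\xi$ takes values in $\Z[\xi]$ and its alternating sums over $2l$ disjoint $Y$-graphs are divisible by $(\xi-1)^l$. The reductions of $c\,\tau_\xi$ modulo the powers of $\xi-1$ are then of finite type. They determine $\tau_\xi$ because $\xi-1$ is not a unit.

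Take $2l$ disjoint $Y$-graphs in a manifold of the class. After blow-ups, they are standard $Y$-graphs lying in disjoint balls of $S^3$, and the surgery link meets these balls only in strands passing through the leaves. After further blow-ups, and slides along bands avoiding the balls, the link is a union $K\cup K'$ with linking matrix $\diag(\pm1)\oplus Q_0$. Surgery on a subfamily $S$ inserts a cabled Borromean tangle in the corresponding balls. It gives a link $K_S\cup K'_S$ with the same linking matrix.

Let $z=e^\hbar$ be the quantum parameter. Give $K_S$ zero framings and colours $\mathbf n$, and give $K_S'$ odd colours $\mathbf j$. By \cite[Theorem 3]{BBL}, the coloured Jones polynomial has an expansion
\begin{equation}\label{eq:habiro}
J_S(\mathbf n,\mathbf j)\prod_i[n_i]=\sum_{\mathbf k}C_S(\mathbf k,\mathbf j)\prod_ia_{k_i}(n_i),
\end{equation}
where
\[
a_k(n)=\frac{\prod_{i=0}^k(z^n+z^{-n}-z^i-z^{-i})}{(1-z)\prod_{i=k+1}^{2k+1}(1-z^i)} .
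\]
The coefficients $C_S(\mathbf k,\mathbf j)$ lie in $\Z[z^{\pm1}]$, and almost all of them vanish at $z=\xi$. By \cite[Theorem 4]{BBL}, a $(\pm1)$-surgery replaces $a_k$ by an element of $\Z[\xi]$. Let $c$ be the normalizing factor of the surgery formula for the matrix $Q_0$. Then $c\,\tau_\xi$ is a $\Z[\xi]$-linear combination of the values $C_S(\mathbf k,\mathbf j)|_{z=\xi}$, with coefficients independent of $S$. It remains to prove that
\begin{equation}\label{eq:order}
\sum_S(-1)^{|S|}C_S(\mathbf k,\mathbf j)=O(\hbar^l).
\end{equation}

The Kontsevich integrals of a cabled Borromean tangle and of the trivial tangle differ by diagrams having an internal trivalent vertex. So the alternating sum of the Kontsevich integrals of our links consists of diagrams with at least $2l$ internal vertices. This remains true after symmetrizing the legs on each component. A symmetrized diagram with $\ell_i$ legs on the $i$-th component of $K$ has degree at least $l+\frac12\sum\ell_i$. Its $sl_2$ weight is $\prod n_i$ times an even polynomial of degree at most $\ell_i$ in each $n_i$. Therefore the alternating sum of the left-hand sides of (\ref{eq:habiro}) is a series of terms
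\[
\hbar^{D}\prod_in_i^{2m_i+2},\qquad D\geq l+\sum_im_i .
\]

Put $y=\hbar^{-2}(z^n+z^{-n}-2)$. Up to a unit of $\Q[[\hbar]]$, $\hbar^{-k}a_k(n)$ is a monic polynomial of degree $k+1$ in $y$, divisible by $y$, with coefficients in $\Q[[\hbar]]$. On the other hand, $n^{2m+2}$ is a series in the monomials $\hbar^{2i}y^{m+i+1}$, $i\geq0$. So, when $n^{2m+2}$ is expanded in the $a_k(n)$, every coefficient has order at least $-m$ in $\hbar$. This proves (\ref{eq:order}).
\end{proof}

\subsection{The case of torus bundles}

Apply \S\ref{subsec:reglue} to a fibre of the $3$-torus. Then $M(\beta)=M_{\bar\beta}$, which fixes our orientation convention. If $\bar\beta=A$ is hyperbolic, Meyer's signature formula (\cite{Mey}, \cite{KM}) reads
\begin{equation}\label{eq:meyer}
\sgn W(\beta)=-\tfrac13\Psi(A)-\tfrac23e(\beta).
\end{equation}
The word in $X$ and $Y$ gives a \emph{preferred lift} of $A$. It satisfies $e(\beta)=\Psi(A)$ if $\tr A>0$. If $\tr A<0$, we lift $-1$ to $(\sigma_1\sigma_2)^3$, and then $e(\beta)=\Psi(A)+6$.

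The next lemma is the $SO(3)$ version of a formula of Jeffrey \cite{Jef}.

\begin{lemma}\label{lem:jeffrey}
Let $\xi$ have odd prime power order $r$. For $A$ hyperbolic,
\[
\tau_\xi(M_A)=c\;\xi^{-\Psi(A)/4}\,\chi_r^-(A),
\]
where $c\neq0$ depends only on $\xi$ and on the sign of $\tr A$.
\end{lemma}

\begin{proof}
We use the associated TQFT \cite{Tur}, whose framing anomaly is denoted by $\kappa$. The space of the torus has a basis indexed by the odd colours $n<r$, and we identify it with the odd functions on $\Z/r$. The twist $\theta$ is multiplication by $\xi^{(n^2-1)/4}$, and the $S$-matrix is a multiple of the Fourier transform. The $(-1)$-framed handles $\sigma_1$ and $\sigma_2$ act by $\kappa^{-1}\theta$ and by its conjugate under $S$. So $\beta$ acts by $(\kappa^{-1}\xi^{-1/4})^{e(\beta)}\omega(\bar\beta)$. Up to a constant, $\tau_\xi(M_A)$ is the trace of this operator multiplied by $\kappa^{-\sgn W(\beta)}$. For the preferred lift, $\sgn W(\beta)+e(\beta)$ is $0$ or $2$ according to the sign of $\tr A$, by (\ref{eq:meyer}).
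\end{proof}

\section{Proof of the classification theorem}\label{sec:proof}

By compactness and the Chinese remainder theorem, conjugacy modulo every $N$ amounts to conjugacy in every $\SL_2(\Z_p)$. So $2\Leftrightarrow3$ is Lemma \ref{lem:genus}.\\

We prove $2\Rightarrow1$. The traces are equal. The pairing $\lambda_A$ depends only on $\tr A$ and on $A$ modulo $\tr A-2$, because $(A-1)^{-1}=(A^{-1}-1)/(2-\tr A)$. So $M_A$ and $M_B$ are $Y$-equivalent by (a). By Lemma \ref{lem:cyl}, and since finitely generated Abelian groups are residually finite, it suffices to consider an invariant $v$ with values in a finite group. Let $N$ be given by Theorem \ref{th:cong} for $M_A$ and $v$.

The group $\SL_2(\Z)$ surjects onto $\SL_2(\Z/N)$. Replacing $B$ by a conjugate, we can thus assume that $B\equiv A$ modulo $N$. The preferred lifts $\beta$ and $\beta'$ of $A$ and $B$ have the same exponent sum, since the traces and the Rademacher invariants agree. So $M_B$ is obtained from $M_A$ by regluing a fibre by the braid $\beta^{-1}\beta'$, whose exponent sum is $0$ and whose matrix is congruent to $1$ modulo $N$. The associated cobordism has signature $\sgn W(\beta')-\sgn W(\beta)$, which is $0$ by (\ref{eq:meyer}). Finally, the map from $H_1$ of the fibre to $H_1(M_A;\Q)$ vanishes because $A-1$ is invertible over $\Q$. Theorem \ref{th:cong} gives $v(M_A)=v(M_B)$.\\

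We now prove $1\Rightarrow3$, beginning with the trace. The invariants of degree $0$ give $|\tr A-2|=|\tr B-2|$. If this number is $1$, both traces are equal to $3$. Otherwise, let $p$ be one of its prime divisors. Both matrices are unipotent modulo $p$. So, given $a\geq1$, we have $A^{p^j}\equiv B^{p^j}\equiv1$ modulo $p^a$ for large $j$. The cover of degree $p^j$ of $M_A$ is $M_{A^{p^j}}$. Its torsion homology modulo $p^a$ is $(\Z/p^a)^2$, on which the deck transformation acts by $A^{\pm1}$. By Proposition \ref{prop:covers}, $\tr A\equiv\tr B$ modulo $p^a$ for every $a$. So the traces have a common value $n$.

By Proposition \ref{prop:quantum} and Lemma \ref{lem:jeffrey},
\begin{equation}\label{eq:equal}
\xi^{-\Psi(A)/4}\chi_r^-(A)=\xi^{-\Psi(B)/4}\chi_r^-(B)
\end{equation}
for every odd prime power $r$. Since $n^2-4$ is not a square, it is a non-residue modulo infinitely many primes $r$. For these primes, (W2) and (W4) give $\chi_r^-(A)=\chi_r^-(B)=\pm1$, so that $\Psi(A)\equiv\Psi(B)$ modulo $r$. Hence $\Psi(A)=\Psi(B)$.

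Equation (\ref{eq:equal}) and Lemma \ref{lem:odd} now show that $f_A\simeq f_B$ over $\Z_p$ for every odd $p$. For $p=2$, the same holds by (\ref{eq:normal}) if $n$ is odd. If $n$ is even, it follows from Lemma \ref{lem:two} and from Proposition \ref{prop:covers} applied to the covers of degree $32$. \qed

\section{Applications}\label{sec:appl}

Recall that $M_A$ and $M_B$ are homeomorphic, as oriented manifolds, if and only if their cyclic words in $X$ and $Y$ have the same sign and agree up to reversal.

\begin{example}
The following pair was considered by Funar \cite{Fun}:
\[
A=\mat{1}{21}{21}{442}=Y^{21}X^{21},\qquad
B=\mat{106}{189}{189}{337}=YXY^3XYXYX^3YX .
\]
Both matrices have trace $443$ and Rademacher invariant $0$. Their forms are $21(x^2+21xy-y^2)$ and $21(9x^2+11xy-9y^2)$. The primitive parts have discriminant $445$ and represent the squares $1$ and $9$, so they lie in the same genus by (\ref{eq:normal}). Thus $M_A$ and $M_B$ have the same finite type invariants, although they are not homeomorphic. By \cite{Fun}, they also have the same Reshetikhin--Turaev invariants, and their fundamental groups have the same profinite completion.
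\end{example}

\begin{example}
The matrices $X^{13}Y$ and $XY^{13}$ have trace $15$. Their forms, of discriminant $13\cdot17$, represent $1$ and $-1$ respectively, and so they lie in the same genus. Their Rademacher invariants are $12$ and $-12$. Hence some finite type invariant with finite target separates the two bundles. This shows that the signature hypothesis of Theorem \ref{th:cong} cannot be dropped.
\end{example}

The first example is in fact typical.

\begin{corollary}\label{cor:count}
Let $\mathcal T_n$ be the set of oriented homeomorphism classes of torus bundles whose monodromy has trace $n\geq3$, and let $\delta>0$. For large $n$, the set $\mathcal T_n$ has at least $n^{1-\delta}$ elements, and finite type invariants divide it into at most $n^{1/2+\delta}$ classes. Moreover, the proportion of the elements of $\mathcal T_n$ which share all their finite type invariants with at least $n^{1-\delta}$ others tends to $1$.
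\end{corollary}

\begin{proof}
A manifold corresponds to at most two conjugacy classes, so we count the latter. The order of discriminant $n^2-4$ has a nontrivial unit smaller than $n$. By Siegel's theorem, there are at least $n^{1-o(1)}$ conjugacy classes. By (\ref{eq:normal}), there are at most $4(l+1)$ local classes at a prime dividing $n^2-4$ exactly $l$ times, and only one at any other prime. So the number of genera is $n^{o(1)}$.

Next, we claim that at most $n^{1+o(1)}/Z$ conjugacy classes satisfy $|\Psi|>Z$. The word $X^{a_1}Y^{b_1}\cdots X^{a_k}Y^{b_k}$ has trace at least $2^k$, so one of its exponents exceeds $Z/\log_2n$. By symmetry, assume that this exponent is $a_1$. The lower left entry $c$ of the matrix satisfies $a_1c\leq n$, so that $1\leq c\leq n\log_2n/Z$. Conjugating by a power of $X$, we bring the upper left entry $x$ into the range $0\leq x<c$. The matrix is determined by $x$ and $c$, and $c$ divides the nonzero integer $x(n-x)-1$. The bound on the number of divisors proves the claim.

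By Theorem \ref{th:main}, the bundles with $|\Psi|\leq Z$ fall into at most $Zn^{o(1)}$ classes. Taking $Z=n^{1/2}$ gives the bound on the total number of classes. Now take $Z=n^{\delta/2}$. At most $n^{1-\delta/2+o(1)}$ bundles have $|\Psi|>Z$, and at most $n^{1-\delta/2+o(1)}$ of the remaining ones lie in a class with no more than $n^{1-\delta}+1$ elements.
\end{proof}

\end{document}
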